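# Coulomb blockade resonances of unequal barriers in a quantum wire with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two barriers, not necessarily equal, in a one-dimensional wire with unscreened $1/r$ interactions. We prove that the thermal weight of a phase slip is $\exp[-\frac{4q^2}{3\nu}\ln^{3/2}(T_d/T)]$ to leading order in the exponent. We determine $q$ for weak barriers at any interaction, and for arbitrary barriers in a stiff crystal. Off resonance $q=1$. The resonance survives a finite asymmetry, and along it $q$ varies continuously from $1/2$ to $1$. The previously known exponents are the two ends of this line. We also prove a bound on the real-time Kubo conductance that is smaller than any power of $T$. Under the usual assumption of incoherent hopping, $q$ gives the exponent of the dc conductance.

---

Electrons in a wire with unscreened Coulomb repulsion form a Wigner crystal (WC) rather than a Luttinger liquid (LL) [1]. In a LL a barrier makes the conductance $G$ vanish as a power of $T$, and a symmetric double barrier can be transparent on resonance [2]. In a WC one barrier suppresses $G$ faster than any power [3]. Maurey and Giamarchi [4] treated two equal barriers in a WC by matching perturbation theory to the leading term of an instanton expansion. With
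$$S=\frac4{3\nu}L^{3/2},\qquad L=\ln\frac{T_d}{T},$$
where $\nu$ measures quantum fluctuations and $T_d$ is a cutoff, they found $\ln G\simeq-S$ off resonance and $\ln G\simeq-S/4$ on resonance. They expected weak unequal barriers to behave as in the first case. Later work addressed charging energies [5] and unequal barriers in a LL [6]. As far as we know, the exponent of an asymmetric resonance in the WC has not been found, and the crossover from weak to strong pinning has not been controlled even for equal barriers.

We treat both questions here. We show that the resonance occupies a segment in the asymmetry of the barriers, on which the exponent takes every value between $S/4$ and $S$. We first integrate out the fast fluctuations and then follow the pinning through all larger time scales, without assuming a dilute gas of instantons. This gives matching upper and lower bounds on the weight of a phase slip, and an upper bound on the real-time conductance. These results, Eqs. (9) and (10), are proved. The sharp dc formula (23) needs in addition the standard rate-theory assumption.

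We use the model of Ref. [4], in which the barriers couple only to the $4k_F$ density, so that spin decouples. With $\hbar=1$ and momenta $|k|<\Lambda$,
$$H=\frac u{2\pi}\int dx\Big[K(\pi\Pi)^2+\frac{(\partial_x\Phi)^2}K\Big]+\frac{e^2}{\pi^2\kappa}\iint dx\,dx'\frac{\partial_x\Phi\,\partial_{x'}\Phi}{\sqrt{(x-x')^2+d^2}}+V .\tag1$$
The plasmon frequencies are $\Omega_k^2=u^2k^2[1+\alpha K_0(|k|d)]$, with $\alpha=4Ke^2/\pi u\kappa$. We set $\nu=2K/\sqrt\alpha$ and use $T_d=u\sqrt\alpha/d$ as the unit of energy, so that $L=\ln\beta$.

Barriers of strengths $g_1,g_2>0$ sit at $x=\mp a/2$. In terms of $\theta,\phi=\sqrt2[\Phi(-a/2)\pm\Phi(a/2)]$,
$$V=-g\cos\theta\cos(\phi+\delta)+w\sin\theta\sin(\phi+\delta),\tag2$$
where $g=g_1+g_2$, $w=g_1-g_2$ and $\delta=2k_Fa$. By symmetry we may take $w\ge0$ and $0\le\delta\le\pi/2$. Half-integer filling of the island is $\delta=\pi/2$, and the current is $e\dot\theta/2\pi$.

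Without barriers, $\theta$ and $\phi$ are independent Gaussian fields with propagators
$$D_{\theta,\phi}(\omega)=2uK\int_{-\Lambda}^{\Lambda}dk\,\frac{1\pm\cos ka}{\omega^2+\Omega_k^2}.$$
These are Stieltjes functions of $\omega^2$. Their inverses therefore have the form $D^{-1}(0)+m\omega^2+\int\mu(dz)\,\omega^2/(\omega^2+z^2)$, with $\mu$ a positive finite measure of compact support [7]. Put $J(\tau)=\frac12\int\mu(dz)\,ze^{-z|\tau|}$, which is bounded, integrable and decreasing in $|\tau|$. The exact action for $\beta$-periodic paths is
$$\mathcal S=\int_0^\beta\! d\tau\Big[\frac{m_\theta}2\dot\theta^2+\frac{m_\phi}2\dot\phi^2+\frac{E_c}2\phi^2+V\Big]+\frac14\int_0^\beta\! d\tau\!\int_{\mathbb R}d\tau'\big[J(\theta-\theta')^2+J_\phi(\phi-\phi')^2\big].\tag3$$
Here $E_c=1/D_\phi(0)$, primed fields are taken at $\tau'$, and the kernels at $\tau-\tau'$.

At small frequency $D_\theta^{-1}\simeq|\omega|\ln^{1/2}(1/|\omega|)/2\pi\nu$. Karamata's Tauberian theorem [7] gives $\mu([0,z])\simeq z\ln^{1/2}(1/z)/\pi^2\nu$, and hence
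$$J(\tau)\simeq\frac{\ln^{1/2}\tau}{2\pi^2\nu\tau^2},\qquad 2\int_0^\beta\tau J(\tau)\,d\tau\simeq\frac S{2\pi^2}.\tag4$$
Since $\Omega_k\ge u|k|$, we have $D_\phi(0)-D_\phi(\omega)=O(|\omega|)$ and $J_\phi=O(\tau^{-2})$. The free correlation function $c_\phi(\tau)$ of $\phi$ is positive and also $O(\tau^{-2})$.

We consider three regimes. Each has a time scale $\ell$, a pinning energy $E_p$, and a $2\pi$-periodic function $U(y)$ with $\min U=0$. In the first two, $\ell$ is the largest solution of $E_p\ell=\ln^{1/4}\ell$, and $\sigma^2=\int_{|\omega|>1/\ell}D_\theta\,d\omega/2\pi\simeq4\nu\ln^{1/2}\ell$.

(A) *Weak barriers off resonance.* Let $g\to0$ at fixed $\delta$ and $w/g$, with $(\delta,w)\ne(\pi/2,0)$. Up to a constant, $E_pU(y)=e^{-c_\phi(0)/2-\sigma^2/2}V(y,0)$, with $U$ a cosine of unit amplitude. Here $E_p=g^{1+o(1)}$.

(B) *Weak barriers at $\delta=\pi/2$.* Let $\Gamma(\tau)=e^{-c_\phi(0)}\sinh c_\phi(\tau)$. Let $\Sigma(\tau)=O(\ln^{1/2}\tau)$ be the free variance of $\theta(\tau)-\theta(0)$. Define
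$$E_p=\frac{g^2}4e^{-2\sigma^2}\int_{\mathbb R}\Gamma e^{\Sigma/2}d\tau,\qquad\lambda=\frac{w\,e^{-c_\phi(0)/2-\sigma^2/2}}{4E_p}.\tag5$$
We let $g\to0$ at fixed $\lambda$. Then $U=2(\sin y+\lambda)^2$ up to a constant, and $E_p=g^{2+o(1)}$.

(C) *Stiff crystal with arbitrary barriers.* Let $K\to0$ at fixed $u$, $\alpha$, $\delta$, $Kg_1$ and $Kg_2$. Here $\ell=1$, $E_p=1/K$ and, up to a constant, $E_pU(y)=\min_\phi[E_c\phi^2/2+V(y,\phi)]$.

To find the minima in (C), put $\psi=\phi+\delta$ and minimize over $y$ first. This leaves
$$\frac{E_c}2(\psi-\delta)^2-r(\psi),\qquad r=(g^2\cos^2\psi+w^2\sin^2\psi)^{1/2}.$$
The symmetries of $r$ reduce the problem to $0\le\psi\le\pi/2$. There $r'\le0$ and $r''+r=g^2w^2/r^3$, so $r'''\ge0$ and the derivative of the energy is concave. For $\delta<\pi/2$ there is consequently one minimum per period. For $\delta=\pi/2$ there are two exactly when $E_c<r''(\pi/2)$ or $w=0$, that is, when
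$$|g_1^{-1}-g_2^{-1}|<4/E_c.\tag6$$
They satisfy $\sin y=-\lambda$, where
$$\lambda=\frac{w\sin\psi}{r(\psi)},\qquad E_c\Big(\frac\pi2-\psi\Big)r(\psi)=4g_1g_2\sin\psi\cos\psi,\qquad0<\psi<\frac\pi2 .\tag7$$

Write the distance between consecutive minima $y_-<y_+$ of $U$ as $2\pi q$. If there is one minimum per period, $q=1$. On resonance, meaning (B) with $\lambda<1$ or (C) with $\delta=\pi/2$ and (6), two distances alternate:
$$q=\frac12\pm\frac1\pi\arcsin\lambda .\tag8$$

We can now state the results. Let $\theta_0=T\int_0^\beta\theta\,d\tau$ be the centroid of the path, and let $P$ denote probability under (3), with $\theta_0$ taken modulo $2\pi$. Fix $\epsilon>0$ and a closed interval $Y\subset(y_-,y_+)$ of nonzero length. If $g$ (in case C, $K$) is small enough, then for all sufficiently low $T$
$$e^{-(q^2+\epsilon)S}\le P(\theta_0\in Y)\le e^{-(q^2-\epsilon)S}.\tag9$$
Let $G(\eta,T)$ be the Kubo conductance for a voltage switched on as $e^{\eta t}$. Under the same conditions, for every $\eta>0$,
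$$G(\eta,T)\le C\,\frac\eta T+\frac1\eta\,e^{-(q^2-\epsilon)S},\tag{10}$$
where one may take the larger value of $q$. Here and below $C$ and $c$ are positive constants independent of $T$ and $\eta$.

The proof uses two standard consequences of Hölder's inequality for traces [8]. We apply it in a finite ring whose uniform mode is weakly confined, then remove the confinement and let the ring become infinite. The resulting inequalities involve only quantities periodic in $\theta$, and pass to the limit.

The first is Gaussian domination. A constant shift of $\theta$ in $V$ leaves the partition function unchanged, so a time-dependent shift cannot increase it. Changing variables gives
$$\langle e^{(h,\theta)}\rangle\le e^{(h,D_\theta h)/2}\qquad\text{if }\int h\,d\tau=0.\tag{11}$$

Cut the time circle into blocks $B$ of equal length $l$, and let $\theta_B$ be the block averages. Put $j_{BB'}=\int_B\int_{B'}J(|\tau-\tau'|+2l)$, with distances measured on the circle. Jensen's inequality gives $(\theta,D_\theta^{-1}\theta)\ge\sum j_{BB'}(\theta_B-\theta_{B'})^2$, summed over unordered pairs. For any family $\mathcal F$ of distinct pairs take $(h,\theta)=\sum_{\mathcal F}j_{BB'}(\theta_B-\theta_{B'})$. Cauchy–Schwarz gives $(h,D_\theta h)\le\sum_{\mathcal F}j_{BB'}$, and (11) yields
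$$P(\theta_B-\theta_{B'}\ge\Delta\text{ for all pairs in }\mathcal F)\le\exp\Big(-\frac{\Delta^2}2\sum_{\mathcal F}j_{BB'}\Big).\tag{12}$$

The second is the chessboard estimate. Let $I$ be an interval, understood modulo $2\pi$, and let the number $N$ of blocks be even. Then
$$P(\theta_B\in I\text{ for }m\text{ given blocks})\le z^m,\qquad z=P(\theta_B\in I\text{ for all }B)^{1/N}.\tag{13}$$

We also need $b=\inf_{\tau\ge\ell}\tau^2J(\tau)$. It is of order $\ln^{1/2}\ell$ in (A) and (B), and of order $1/K$ in (C), so it diverges in all three limits. From (3),
$$D_\theta^{-1}(\omega)\ge cb\min(|\omega|,1/\ell).$$

We begin with time scales up to $\ell$. Let $I$ be a closed interval on which $U>0$, and let the block length lie in $[\ell,2\ell]$. We show that $z\to0$. In this step, error terms refer to $g\to0$ or $K\to0$, and are uniform for large $\beta$.

Let $\theta_s$ be the part of $\theta$ with $|\omega|\le1/\ell$ in (A) and (B), and all of $\theta$ in (C). Let $e^{-F[\theta_s]}$ be the average of $e^{-\int V}$ over the remaining Gaussian variables. For a Gaussian field $\xi$ of covariance $\mathcal C$ and functionals $W_t$, $0\le t\le1$, one has
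$$\big|\ln\langle e^{W_0(\varphi+\xi)}\rangle-W_1(\varphi)\big|\le\sup\Big|\partial_tW-\tfrac12\mathrm{Tr}\,\mathcal C\nabla^2W-\tfrac12(\nabla W,\mathcal C\nabla W)\Big|.\tag{14}$$
This comparison form of Polchinski's equation [9] follows by differentiating $\langle e^{W_t(\varphi+\sqrt{1-t}\,\xi)}\rangle$ in $t$.

In (A) and (B) we first integrate out $\phi$. Take $W_t=-X_t+X_t'$, where $X_t$ is the mean and $X_t'$ half the variance of $\int V$ under the covariance $tD_\phi$. The expression on the right of (14) is then $(\nabla X,D_\phi\nabla X')-\frac12(\nabla X',D_\phi\nabla X')$. Since $c_\phi$ is integrable, these gradients are pointwise $O(g)$ and $O(g^2)$, so the error is $O(\beta g^3)$.

In (A) the resulting potential is $e^{-c_\phi(0)/2}\int V(\theta,0)+O(\beta g^2)$. In (B), where $w=g^{2+o(1)}$, it is
$$we^{-c_\phi(0)/2}\int\sin\theta-\frac{g^2}4\iint\Gamma\,[\cos(\theta+\theta')+\cos(\theta-\theta')]+O(\beta g^3).\tag{15}$$
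In each case the remainder is $o(\beta E_p)$.

Next we integrate out the modes of $\theta$, first all those with $|\omega|>1$ and then one octave at a time down to $1/\ell$. We use (14) with $-W_t$ equal to the Gaussian average of the potential. The first step costs $o(\beta E_p)$. The octave at $\omega$ costs at most $D_\theta(\omega)$ times the squared $L^2$ norm of the gradient projected on that octave. There are two kinds of terms.

- The terms that change under a constant shift of $\theta$ are damped by the modes already removed. Since $\omega D_\theta\to0$, their gradient is pointwise at most $CE_p(\omega\ell)^{1/8}$. Also $D_\theta(\omega)\le C(\ell/b)(\omega\ell)^{-1/2}$. The sum over octaves is therefore $O(\beta E_p^2\ell/b)=o(\beta E_p)$.
- The term in $\cos(\theta-\theta')$ has derivative at most $Cg^2\beta^{1/2}\|h\|_2\int\Gamma\min(1,\omega|\tau|)\,d\tau$ along a function $h$ in the octave. The integral is $O(\omega^{1/2})$, so each octave costs $O(\beta g^4)$. There are $O(\ln\ell)$ octaves.

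Thus $F$ equals the Gaussian average of the potential, up to $o(\beta E_p)$. In that average we replace $\theta_s(\tau')$ by $\theta_s(\tau)$. Since $\int\Gamma\min(1,|\tau|/\ell)\,d\tau=O(\ell^{-1/2})$, the error is $O(g^2\ell^{-1/2})(\beta+\ell\int|\dot\theta_s|)$. With the definitions (5) we obtain, for a constant $e_0$,
$$F=\beta e_0+E_p\int U(\theta_s)\,d\tau+o(E_p)\Big(\beta+\ell^2\int\dot\theta_s^2\,d\tau\Big).\tag{16}$$

In (C) a lower bound on $F$ suffices. For small $\zeta>0$,
$$V(\theta,\phi)\ge\min_{\phi'}\big[V(\theta,\phi')+\tfrac12(1-\zeta)E_c\phi'^2\big]-\tfrac12(1-\zeta)E_c\phi^2 .$$
The last term contributes a factor $e^{O(\beta)}$ independent of $K$, and the minimum is within $O(\zeta E_p)$ of its value at $\zeta=0$. Hence $F\ge\beta e_0+E_p\int U(\theta)-o(\beta E_p)$, where $e_0$ is the classical minimum.

In all three cases the partition function, relative to the free one, is at least $e^{-\beta e_0-o(\beta E_p)}$. To see this, apply Jensen's inequality with the following trial measure. Confine $\theta_0$ near a minimum of $U$, and give the other modes of $\theta_s$ the variance $(D_\theta^{-1}+E_p)^{-1}$. In (C), also translate $\phi$ to its classical value, at a cost included in $e_0$. The change of variances has relative entropy at most $\frac12\sum_\omega\ln(1+E_pD_\theta)=O(\beta/\ell)=o(\beta E_p)$. The mean square fluctuation of $\theta_s$ is $O(b^{-1}\ln b)$. In (A) and (B) one has $\ell^2\langle\dot\theta_s^2\rangle=O(1/b)$, and in (C) the variance of $\phi$ is $O(K)$. All of these vanish in the limit.

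Now let $Q=\sum_B\int_B(\theta_s-\theta_B)^2d\tau$, and add $\ell^2\int\dot\theta_s^2$ to it in (A) and (B). The operator $D_\theta^{1/2}QD_\theta^{1/2}$ has norm $O(\ell/b)$ and trace $O(\beta/b)$. In (A) and (B) this follows from the lower bound on $D_\theta^{-1}$ and the fact that $Q$ has rank $O(\beta/\ell)$. In (C) it follows from $Q\le C\sum_\omega\min(1,\omega^2)|\theta_\omega|^2$.

A Hubbard–Stratonovich transformation and (11) bound the exponential moments of $Q$ by the free ones. Therefore
$$P(Q>\zeta^2\beta)\le e^{(C-c\zeta^2b)\beta/\ell}.$$
If instead $Q\le\zeta^2\beta$ and all $\theta_B\in I$, then $\int U(\theta_s)\ge\beta(\min_IU-C\zeta)$. For small $\zeta$, the bounds on $F$ and on the partition function give this case probability at most $e^{-c\beta E_p}$. Thus
$$z\le Ce^{-cb}+e^{-cE_p\ell}\longrightarrow0 .\tag{17}$$

We now follow the pinning to longer times. As in multiscale treatments of the $1/r^2$ chain [10], we show that the defects at one scale control those at the next. Level $j$ has blocks of length $\ell_j$ and an interval $I_j$, with $\ell_0\in[\ell,2\ell]$ and $I_0=I$.

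A *bond* is a pair of adjacent blocks. It is *bad* if the segment between its two averages meets $I_j+2\pi\mathbb Z$. We say that level $j$ has activity $p_j$ if any $m$ given bonds are all bad with probability at most $p_j^m$. A bad bond contains a block in $I_j$ or a jump of at least $|I_j|$. Any $m$ bonds include at least $m/3$ disjoint ones. Equations (12), (13) and (17) therefore show that $p_0$ can be made arbitrarily small.

Take $N$ consecutive blocks of level $j$, forming a chain or the whole circle. Suppose that a convex combination of their averages, with weights at most $8/N$, lies in a translate of $I_j$ at distance at least $\zeta$ from its ends. For any $n<N-1$ and $R>0$, one of the following holds:

1. More than $n$ bonds are bad.
2. Some bond has a jump larger than $R$.
3. Neither 1 nor 2 occurs.

In case 3 every average is within $R_*=2\pi(n+2)+nR$ of every point of the translate, and at most $n$ averages lie inside it. The sets $E_+$ and $E_-$ of blocks above and below it then each contain at least $N_*=\zeta N/8R_*-n$ blocks. These sets are unions of stretches between bad bonds, so they can be chosen in at most $(6N)^{n+1}$ ways.

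To apply (12) to $E_+\times E_-$, we use the rearrangement theorem on the circle [11]. For a kernel $\tilde J$ that decreases with distance, an arc minimizes $\int_E\int_{E^c}\tilde J$ among sets $E$ of given measure. For any decreasing $\tilde J(t)\le J(t+2\ell_j)$ this gives
$$\sum_{E_+\times E_-}j_{BB'}\ge2\int_0^{N_*\ell_j}t\tilde J(t)\,dt-2n\ell_j\int_0^\infty\tilde J(t)\,dt.\tag{18}$$
The last term allows for the blocks in neither set. A chain can be closed into a circle by joining it to its mirror image, so (18) holds for a chain with the first term divided by four.

Fix a large integer $\gamma$, and suppose $p_j\le M^{-2}$ for a large integer $M$. Set $\ell_{j+1}=M\ell_j$, and obtain $I_{j+1}$ by removing $\zeta=M^{-1/4}$ from each end of $I_j$. A bad bond at level $j+1$ produces the situation above with $N=2M$.

Choose $n=20\gamma$, $R=M^{1/5}$ and $\tilde J=b/(t+2\ell_j)^2$. For large $M$ we have $N_*\ge M^{1/2}$, and the sum in (18) is at least $\frac b5\ln M$. The three cases have probabilities at most
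$$(2Mp_j)^n,\qquad4Me^{-bR^2/32},\qquad(12M)^{n+1}M^{-b|I_j|^2/10}.$$
Each is below $M^{-19\gamma}$ once $M$ is large and $b|I_j|^2\ge500\gamma$.

Each bound also multiplies over disjoint bonds of level $j+1$, by the definition of $p_j$ or by (12). Among $m$ bad bonds, at least a third are disjoint, and at least a third of those fall under the same case. Summing over these choices gives
$$p_{j+1}\le2M^{-19\gamma/9}\le M^{-2\gamma}.\tag{19}$$

Start with a large $M_0$ and iterate with $M_{j+1}=M_j^\gamma$ as long as this is below $\beta^{1/\sqrt\gamma}$. Then make one last step with $M=\lceil\beta^{1/\sqrt\gamma}\rceil$. The interval loses a total length $O(M_0^{-1/4})$. The final blocks have length $\ell_*\le C\beta^{3/\sqrt\gamma}$ and activity $p_*\le\beta^{-2\sqrt\gamma}$. We choose $\ell_0$ so that $\beta/\ell_*$ is a multiple of eight. From now on, error terms refer to $T\to0$ at fixed barriers.

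Let $I_*$ be the final interval, and let $I'$ be $I_*$ shortened by a small fixed $\zeta$ at each end. Divide the circle into eight equal arcs. Let $\mathcal X$ be the event that the segment spanned by their eight averages meets $I'+2\pi\mathbb Z$. We apply the three cases to the whole circle, with $n=\lceil S/(\sqrt\gamma L)\rceil$ and $R=L$.

Cases 1 and 2 each have probability at most $e^{-S}$. In case 3 the number of choices is $e^{S/\sqrt\gamma+O(L)}$, and $N_*\ell_*\ge\beta/L^2$. Take $\tilde J=J(t+2\ell_*)$. By (4), the first term of (18) is at least $(S/2\pi^2)[1-(3/\sqrt\gamma)^{3/2}-o(1)]$, and the second is $O(L)$.

Now choose $\gamma$ large, $I$ close to $(y_-,y_+)$, $\zeta$ small, $M_0$ large, and finally $g$ or $K$ small. Equation (12) gives
$$P(\mathcal X)\le e^{-(q^2-\epsilon)S}.\tag{20}$$
Since $\theta_0\in Y$ implies $\mathcal X$, this proves the upper bound in (9).

The same construction controls typical paths. Run it for each interval between consecutive minima, of which there are at most two per period. The complement of the intervals $I'$ then consists of neighborhoods of the minima, whose length $\epsilon'$ can be made as small as we wish.

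Follow the nested blocks containing a given level-0 block $B$, ending with the whole circle. The block of level $j+1$ contains a bad bond of level $j$ with probability at most $2/M_j$. If no such failure occurs above level $j$, the average over that block lies in the same neighborhood as $\theta_0$. By (11), its difference from $\theta_B$ has $L^4$ norm $O(\ln^{1/2}M_j)$. For the whole circle the same estimates hold with $\beta$ in place of $M_j$. Splitting according to the highest failure gives
$$\langle(\theta_B-\theta_0)^2\rangle^{1/2}\le\epsilon'+C\sum_jM_j^{-1/4}\ln^{1/2}M_j\le2\epsilon'\tag{21}$$
for large $M_0$.

Together with (11), this shows that $\langle(\theta(\tau)-\theta_0)^2\rangle$ is bounded as $T\to0$. So is $\langle\phi^2\rangle$, since Gaussian integration by parts gives $\langle\phi^2\rangle\le c_\phi(0)+\langle\phi^2\rangle^{1/2}g/E_c$.

For the lower bound in (9) we insert a pair of phase slips into a typical path, in the spirit of the energy–entropy arguments of Ref. [12]. The action has an exact symmetry $\mathcal R$ taking $y_-$ to $y_+$. With one minimum per period it is $\theta\to\theta+2\pi$. On resonance it is
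$$(\theta,\phi)\to(y_-+y_+-\theta,\,-\phi).$$
This preserves (2) for every $w$, because $\delta=\pi/2$ and $y_-+y_+\equiv\pi\pmod{2\pi}$. It is why unequal barriers keep an exact degeneracy.

Choose $s$ so that $(1-s)y_-+sy_+$ is the center of $Y$. Let $A$ be an arc made of level-0 blocks, of length $s\beta+O(1)$. Apply $\mathcal R$ on $A$, and restore continuity by adding linear functions on the two adjoining unit time intervals. This map has unit Jacobian. Indeed, it acts isometrically on the values at the ends of these intervals, and preserves the law of the Brownian bridges between them.

By (20) and symmetry, $\theta_0$ is within $\epsilon'$ of $y_-$ with probability at least $\frac12-o(1)$. By (11), the average over $A$ differs from $\theta_0$ by an amount of variance $O(L^{-1/2})$. For small $\epsilon'$ there is thus a set of paths, of probability at least $1/4$, with $|\theta_0-y_-|\le\epsilon'$ and with the transformed centroid in $Y$.

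We estimate the mean change of action on this set. The two junctions contribute $O(1)$, and the kernel $J_\phi$ contributes $O(L)$. What remains is
$$\frac12\int_Ad\tau\int_{\mathbb R\setminus(A+\beta\mathbb Z)}d\tau'\,J\,\big[(\mathcal R\theta-\theta')^2-(\theta-\theta')^2\big].\tag{22}$$
The bracket is affine in each of $\theta$ and $\theta'$, and equals $(2\pi q)^2$ at $\theta=\theta'=y_-$. Since $J$ is monotone and integrable, replacing both fields by their level-0 block averages costs $O(1)$ in the mean.

Equations (21) and (4) then bound the mean of (22) by $[q^2+C\epsilon'+o(1)]S$, with $C$ an absolute constant. Jensen's inequality gives the lower bound in (9).

We turn to the conductance. In the regularized system let $\rho_n$ be the Boltzmann weights and $\omega_{mn}=E_m-E_n$. The Kubo formula is
$$G(\eta,T)=\Big(\frac e{2\pi}\Big)^2\eta\,\chi(\eta),\qquad\chi(\eta)=\sum_{m,n}|\theta_{mn}|^2\frac{(\rho_n-\rho_m)\,\omega_{mn}}{\omega_{mn}^2+\eta^2}.$$
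The terms with $|\omega_{mn}|>T$ sum to at most $(1+4\pi^2)\chi(2\pi T)$. This is a Matsubara susceptibility, so (11) bounds it by $CD_\theta(2\pi T)\le C\beta$. In the other terms we use
$$(\rho_n-\rho_m)\,\omega_{mn}\le2\beta\omega_{mn}^2\sqrt{\rho_m\rho_n}.$$

To a functional $f$ of the path on $[0,\beta/2]$, associate the operator $\hat f$ whose kernel is $Z^{-1/2}$ times the path integral over that interval with $f$ inserted [13]. Gluing two half circles and using Cauchy–Schwarz gives $\mathrm{Tr}\,\hat f^\dagger\hat f\le\langle f^2\rangle$. For $f=\theta(\beta/4)$ the matrix elements are $(\rho_m\rho_n)^{1/4}\theta_{mn}$.

Fix $y\in I'$. Let $n_1$ and $n_2$ be the points of $y+2\pi\mathbb Z$ just below the averages of $\theta$ over the first and second eighths of the circle. These functionals are time translates of each other, so
$$(\hat n_2)_{mn}=e^{-\beta\omega_{mn}/8}(\hat n_1)_{mn}.$$
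It follows that
$$\sum_{|\omega_{mn}|\le T}\omega_{mn}^2|(\hat n_1)_{mn}|^2\le81\,T^2\langle(n_2-n_1)^2\rangle .$$
Writing $\theta(\beta/4)$ as $n_1$ plus a remainder, we obtain
$$\chi(\eta)\le C\beta+4\beta\langle(\theta(\beta/4)-n_1)^2\rangle+\frac{CT}{\eta^2}\langle(n_2-n_1)^2\rangle .$$

The first average is bounded, by (21). In the second, $n_2\ne n_1$ implies $\mathcal X$, and (11) bounds the contribution of $|n_2-n_1|>L$ by $Ce^{-cL^2}$. Equation (20), used with a smaller $\epsilon$, now proves (10).

The first term of (10) is a capacitive response. The charge passed per unit voltage is thus $O(1/T)$ for switching times up to $e^{(q^2-\epsilon)S/2}$. Taking $\eta=e^{-q^2S/2}$ gives
$$G(\eta,T)\le e^{-(q^2/2-2\epsilon)S}.$$
This is smaller than any power of $T$, also for weak equal barriers exactly on resonance.

The dc limit requires one assumption that we have not proved. As in Refs. [3,4], suppose that transport proceeds by incoherent hops between neighboring pinned states. Their rates are given, up to prefactors, by the centroid weight between the states [14], which is (9). The hops act in series, so the larger $q$ dominates:
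$$\ln G(T)\simeq-\frac4{3\nu}\Big(\frac12+\frac1\pi\arcsin\lambda\Big)^2\ln^{3/2}\frac{T_d}T\tag{23}$$
on resonance, and $\ln G\simeq-S$ otherwise. As in (9), the coefficient holds up to a relative error that vanishes with $g$ or $K$.

The two results of Ref. [4] are the values $\lambda=0$ and $\lambda=1$. For weak barriers, (5) gives
$$\lambda=\frac{|g_1-g_2|}{g^2}\exp\big[(6\nu+o(1))\ln^{1/2}(1/g^2)\big].$$
Unequal weak barriers behave as off resonance only when this reaches one. In a stiff crystal the resonant window is (6), which is wide. For large barriers, (7) gives $q\simeq\frac12+\frac18E_c|g_1^{-1}-g_2^{-1}|$.

The quantities $qe$ and $(1-q)e$ are the charges that pass through the distant wire when an electron crosses one barrier or the other. A similar division of charge is known for two junctions in a resistive circuit, where it is set by their capacitances [15], and asymmetry also renormalizes the tunneling exponents of a LL [2]. Here the pinning itself fixes the division.

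In a LL the coefficient $\tau^2J(\tau)$ stays bounded, so the iteration (19) need not start, and a resonance can remain transparent. In the WC it grows without limit, and a weak resonant barrier pins the crystal through its second-order potential. According to (23), the ratio $\ln G_{\rm peak}/\ln G_{\rm valley}$ tends to $q^2$, with $\nu$ cancelling. Unbalancing the two barriers of a gate-defined island should move this ratio continuously from $1/4$ to $1$.

---

[1] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[2] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992); A. Furusaki and N. Nagaosa, Phys. Rev. B **47**, 3827 (1993).

[3] L. I. Glazman, I. M. Ruzin and B. I. Shklovskii, Phys. Rev. B **45**, 8454 (1992); M. Fabrizio, A. O. Gogolin and S. Scheidl, Phys. Rev. Lett. **72**, 2235 (1994); N. Nagaosa and A. Furusaki, J. Phys. Soc. Jpn. **63**, 413 (1994).

[4] H. Maurey and T. Giamarchi, arXiv:cond-mat/9602050.

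[5] R. Egger and H. Grabert, arXiv:cond-mat/9701057.

[6] Yu. V. Nazarov and L. I. Glazman, arXiv:cond-mat/0209090; D. G. Polyakov and I. V. Gornyi, arXiv:cond-mat/0212355.

[7] R. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012), Ch. 7; N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge, 1987), Sec. 1.7.

[8] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[9] J. Polchinski, Nucl. Phys. B **231**, 269 (1984); D. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).

[10] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); J. Fröhlich and B. Zegarlinski, J. Stat. Phys. **63**, 455 (1991); H. Duminil-Copin, C. Garban and V. Tassion, Ann. Inst. H. Poincaré Probab. Stat. **60**, 232 (2024).

[11] A. Baernstein II and B. A. Taylor, Duke Math. J. **43**, 245 (1976).

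[12] D. J. Thouless, Phys. Rev. **187**, 732 (1969); B. Simon and A. D. Sokal, J. Stat. Phys. **25**, 679 (1981).

[13] A. Klein and L. J. Landau, J. Funct. Anal. **42**, 368 (1981).

[14] M. J. Gillan, J. Phys. C **20**, 3621 (1987); G. A. Voth, D. Chandler and W. H. Miller, J. Chem. Phys. **91**, 7749 (1989).

[15] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, 1992).
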